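\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\A}{\widehat{\mathcal A}}
\newcommand{\D}{\overline{\mathcal D}}
\newcommand{\T}{\mathbf T}
\newcommand{\kk}{\mathbf k}
\newcommand{\E}{\mathrm E}
\newcommand{\tE}{\widetilde{\mathrm E}}
\newcommand{\B}{\mathtt B}
\newcommand{\R}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
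\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\newcommand{\bnum}{\begin{enumerate}[{\rm (i)}]}
\newcommand{\ee}{\end{enumerate}}

\title[Automorphisms of bosonic extensions]{Automorphisms of bosonic extensions\\ of Kac--Moody type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebra isomorphisms between bosonic extensions of arbitrary symmetrizable Kac--Moody type. Each one is, in a unique way, the product of a braid symmetry, a shift on the components of infinite type, a rescaling of the generators and an isomorphism of Dynkin diagrams. This gives the full automorphism group and solves the isomorphism problem for these algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

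\section*{Introduction}

Fix a symmetrizable Cartan datum with finite index set $I$, and put $\kk=\Q(q^{1/2})$. Its \emph{bosonic extension} $\A$ is a $\kk$-algebra with generators $f_{i,m}$ ($i\in I$, $m\in\Z$). For each $m$, the $f_{i,m}$ generate a copy $\A[m]$ of the negative half of the quantum group, and neighboring copies are tied together by $q$-boson relations. The algebra first appeared in type $ADE$ as a quantum Grothendieck ring \cite{HL}, and was defined in general by Kashiwara, Kim, Oh and Park \cite{KKOP-G}. The main theorem of their paper \cite{KKOP-B} is that the braid group $\B$ acts on $\A$ by explicit automorphisms $\T_b$, the \emph{braid symmetries}.

The purpose of this paper is to show that this theorem accounts for all the symmetry of $\A$, apart from three obvious families of maps.
\begin{itemize}
\item The \emph{rescalings} $f_{i,m}\mapsto c_i^{(-1)^m}f_{i,m}$ with $c_i\in\kk^\times$. They form a torus $H$.
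\item The \emph{shifts} $\D_K$, one for each connected component $K$ of the Dynkin diagram. The map $\D_K$ sends $f_{i,m}$ to $f_{i,m+1}$ for $i\in K$ and fixes the other generators.
\item The \emph{diagram isomorphisms} $f'_{k,m}\mapsto f_{\tau(k),m}$ from a bosonic extension $\A'$ to $\A$. Here $\tau\colon I'\to I$ is a bijection with $(\al_{\tau(k)},\al_{\tau(l)})=(\al'_k,\al'_l)$. For $\A'=\A$ they form a finite group $\Gamma$.
\end{itemize}
Let $\mathcal C$ be the set of connected components of $I$ that are not of finite type. For $\mathbf n\in\Z^{\mathcal C}$ put $\D^{\,\mathbf n}=\prod_{K\in\mathcal C}\D_K^{\,n_K}$.

\begin{main}
Let $\A'$ and $\A$ be bosonic extensions of arbitrary symmetrizable types, with finite index sets. Every $\kk$-algebra isomorphism $\psi\colon\A'\to\A$ has a unique factorization
$$\psi=\T_b\circ\D^{\,\mathbf n}\circ\zeta\circ\tau ,$$
where $b\in\B$, $\mathbf n\in\Z^{\mathcal C}$, $\zeta\in H$ and $\tau$ is a diagram isomorphism.
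\end{main}

No compatibility of $\psi$ with a grading, a filtration, a bilinear form or a basis is assumed. The theorem has the following consequences.
\begin{enumerate}
\item The automorphism group is
$\Aut(\A)\simeq H\rtimes\bigl((\B\times\Z^{\mathcal C})\rtimes\Gamma\bigr)$.
\item The algebra $\A$ determines the matrix $\bigl((\al_i,\al_j)\bigr)_{i,j\in I}$ up to relabeling.
\item The braid group acts faithfully, even modulo $H$. On a component of infinite type, no non-zero power of the shift is a braid symmetry.
\end{enumerate}

\medskip
We recall the closest earlier work. The faithfulness of the action was proved in finite type in \cite{KKOP-F}, using the Garside structure of $\B$. Fish and Jordan \cite{FJ} computed the automorphism groups of the connected quantized Weyl algebras, which include the algebras generated by finitely many consecutive $f_{1,m}$ in rank one. Yakimov \cite{Y} determined the automorphisms of a single copy $\A[m]$ in finite type, using the rigidity of quantum tori. Our concern is mainly with infinite type. There $\B$ has no Garside element, and $\A[m]$ has infinite Gelfand--Kirillov dimension.

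\medskip
Let us describe the proof. Conjugation by $f_{i,m}$ is diagonalizable after localization. We call elements with this property \emph{semisimple}; the notion involves only the multiplication. The largest and smallest eigenvalues of a semisimple element define two degree functions on $\A$. These functions determine the element, and the shift turns one into the other (Theorem~\ref{thm:shift}). It follows that $\psi$ respects weights and commutes with the shift up to scalars. In particular, after a shift, $\psi$ sends $\A'[0]$ into the subalgebra generated by $\A[0],\dots,\A[n]$ for some $n$.

We then reduce $n$ by braid symmetries. The part of $\psi(f'_{k,0})$ lying in $\A[0]$ has a well-defined weight. We project the sum of these weights orthogonally to a subdiagram of finite type, and minimize the height of the result. Theorem~\ref{thm:local} shows that $n$ can be lowered at any local minimum. A closer study of the same height function gives the uniqueness.

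Several ideas come from elsewhere. The degree functions, and their behavior under the shift, imitate the invariants $\Lambda$ and $\dd$ of simple modules in \cite{KKOP-M}. Lemma~\ref{lem:u}\,(iii) is modeled on the rigidity of the cohomology of a spherical object, as in \cite{IU}. Testing a braid on its extreme degree goes back to Brav and Thomas \cite{BT}. The vectors $\gamma_w$ of Section~\ref{sec:feet} are the vertices of a pseudo-Weyl polytope in the sense of \cite{Kam}. Most importantly, three devices are taken from OpenAI's proof of the $K(\pi,1)$ conjecture \cite{OAI}: harmonic projections as heights on spherical cosets, the exclusion of an isolated harmonic layer, and the comparison of two local minima by a positive definite form. There they are applied to complexes over a zigzag algebra that lie in a known braid orbit. Here there is no category, and membership in a braid orbit is what has to be proved. No result of \cite{OAI} is used.

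\medskip
Section~1 collects the facts we need on $\A$ and on the braid symmetries; global bases play no role. Section~2 treats semisimple elements. Section~3 introduces the height function and describes its local minima. The Main Theorem is proved in Section~4, and its consequences are drawn in Section~5.

\begin{convention}\hfill
\begin{enumerate}[{\rm (1)}]
\item Homogeneous elements are non-zero.
\item We write $x\sim y$ if $xy\in\kk^\times yx$.
\item The \emph{mirror image} of a statement is obtained by applying the anti-automorphism $\star$ defined below.
\end{enumerate}
\end{convention}

\section{Preliminaries}

\subsection{Bosonic extensions}
Let $(c_{i,j})_{i,j\in I}$ be the Cartan matrix, $Q=\bigoplus_i\Z\al_i$ the root lattice, $Q^+=\sum_i\Z_{\ge0}\al_i$, and $W$ the Weyl group. The invariant form is $(\al_i,\al_j)=d_ic_{i,j}$ with $d_i\in\Z_{>0}$, and $q_i=q^{d_i}$.

Put $\wt f_{i,m}=(-1)^{m+1}\al_i$. For homogeneous $x,y$ we abbreviate $(x,y)=(\wt x,\wt y)$ and set
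$$[x,y]_q=xy-q^{-(x,y)}yx .$$
The algebra $\A$ is defined by the $q$-Serre relations among $\{f_{i,m}\}_{i\in I}$ for each $m$, together with
\begin{equation}\label{eq:boson}
[f_{i,m},f_{j,p}]_q=\delta_{i,j}\,\delta_{p,m+1}\,(1-q_i^2)\qquad(m<p).
\end{equation}
It has an automorphism $\D\colon f_{i,m}\mapsto f_{i,m+1}$ and an anti-automorphism $\star\colon f_{i,m}\mapsto f_{i,-m}$. For $J\subset I$, let $\A_J[a,c]$ be the subalgebra generated by the $f_{j,m}$ with $j\in J$ and $a\le m\le c$. We omit $J$ when $J=I$, and use the notation $\A[m]$, $\A_{\le m}$, $\A_{\ge m}$, etc.\ in the obvious sense.

\begin{theorem}[{\cite[Corollary 4.4]{KKOP-G}}]\label{thm:tri}
Each $\A[m]$ is isomorphic to the negative half $U^-$ of the quantum group over $\kk$. Multiplication gives a linear isomorphism $\A[c]\otimes\A[c-1]\otimes\dots\otimes\A[a]\to\A[a,c]$.
\end{theorem}

The \emph{length} of an element is its largest total degree in this decomposition. It defines an algebra filtration. A non-zero element is \emph{weakly homogeneous} if its weights are congruent modulo the radical of the form. This is enough for $(x,y)$ and $[x,y]_q$ to make sense. For such an $x$, the maps $[x,\cdot\,]_q$ and $[\,\cdot,x]_q$ are skew derivations, so their kernels are subalgebras.

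\subsection{Truncation}
Set $\E_{i,m}=[\,\cdot,f_{i,m+1}]_q$ and $\E^\star_{i,m}=[f_{i,m-1},\cdot\,]_q$. The operator $\E_{i,m}$ kills $\A_{<m}$, preserves $\A[a,m]$, and lowers the length on $\A_{\le m}$. On each weight space of $\A[m]\simeq U^-$, the operators $\E_{i,m}$ and $\E_{i,m}^\star$ are non-zero multiples of Kashiwara's $e_i'$ and $e_i^*$, as the Leibniz rules show. The standard properties of the latter \cite[\S3]{K} give
\begin{equation}\label{eq:ker}
\A_{\le m}\cap\bigcap_{i\in I}\Ker\E_{i,m}=\A_{<m},\qquad
\A_{\le m}=\bigoplus_{k\ge0}f_{i,m}^k\bigl(\A_{\le m}\cap\Ker\E_{i,m}\bigr).
\end{equation}

For a weakly homogeneous $x\in\A_{\le m}$, let $\ve_{i,m}(x)$ be the largest $a$ with $\E_{i,m}^ax\ne0$, and put $\tE_{i,m}x=\E_{i,m}^ax$ for this $a$. The mirror images, defined on $\A_{\ge m}$, are written $\ve^\star_{i,m}$ and $\tE^\star_{i,m}$. By the $q$-Leibniz formula, $\E_{i,m}^{a+a'}(xy)$ is a non-zero multiple of $\tE_{i,m}(x)\,\tE_{i,m}(y)$, where $a=\ve_{i,m}(x)$ and $a'=\ve_{i,m}(y)$. Induction on the length now shows that $\A$ has no zero divisors. Hence $\ve_{i,m}$ is additive on products, and $\tE_{i,m}$ is multiplicative up to non-zero scalars.

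Fix a sequence $i_1,i_2,\dots$ in which every element of $I$ occurs infinitely often. Applying $\tE_{i_1,p},\tE_{i_2,p},\dots$ to a weakly homogeneous $x\in\A_{\le p}$, we reach a non-zero element of $\A_{<p}$ after finitely many steps. Repeating this for $p-1,\dots,m+1$ gives the \emph{truncation} $\pi_m(x)\in\A_{\le m}$. It is multiplicative up to non-zero scalars, preserves each $\A_{\ge a}$, and satisfies $\pi_{m+1}\D=\D\pi_m$ and $\pi_{m-1}\pi_m=\pi_{m-1}$. For $m\ll0$ it is a non-zero scalar.

\begin{lemma}\label{lem:trunc}\hfill
\bnum
\item A weakly homogeneous $x$ lies in $\A_{\le m}$ if and only if $[x,f_{i,p}]_q=0$ for all $i$ and all $p\ge m+2$.
\item Let $x,y$ be homogeneous with $[x,y]_q\in\kk$. If $[x,y]_q=0$ or $y\notin\A_{\le m}$, then $\pi_m(x)\sim\pi_m(y)$.
\item Let $t\in\A_{\le m}$ and $y\in\A_{>m}$ be homogeneous with $[t,y]_q=0$, and put $u=\pi_{m+1}(y)$. Then $[t,u]_q=0$. If moreover $\E^\star_{i,m+1}u\neq0$, then $\E_{i,m}t=0$.
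\ee
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:boson} and \eqref{eq:ker}.

(ii) follows from multiplicativity. If $y\notin\A_{\le m}$, the first non-trivial step in computing $\pi_m$ is the same for $xy$ and $yx$, and it kills the constant.

(iii) The subalgebra $\Ker[t,\cdot\,]_q$ contains $y$ and $\A_{\ge m+2}$. So it is stable under all $\E_{j,p}$ with $p\ge m+1$, and it contains $u$. Choose a product of operators $\E_{j,m+1}$ that takes $\E^\star_{i,m+1}u$ to a non-zero scalar. Since $e'_j$ and $e_i^*$ commute, this product takes $u$ to a non-zero multiple of $f_{i,m+1}$. Hence $[t,f_{i,m+1}]_q=0$.
\end{proof}

\subsection{Braid symmetries}
Let $\sigma_i$ be the generators of the braid group $\B$, and let $\sigma_w$ be the positive lift of $w\in W$.

\begin{theorem}[{\cite[Theorem 3.1]{KKOP-B}}]
The group $\B$ acts on $\A$ by algebra automorphisms $\T_b$. The automorphism $\T_i=\T_{\sigma_i}$ is given by $\T_i(f_{i,m})=f_{i,m+1}$ and
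$$\T_i(f_{j,m})=\sum_{r+s=-c_{i,j}}(-q_i)^sF_{i,m}^{(r)}f_{j,m}F_{i,m}^{(s)}\qquad(j\ne i),$$
where $F_{i,m}=q_i^{1/2}(1-q_i^2)^{-1}f_{i,m}$ and $F^{(r)}_{i,m}=F_{i,m}^r/[r]_i!$.
\end{theorem}

We write $\T_w=\T_{\sigma_w}$. The following facts are in \cite[\S3.1]{KKOP-B}. The map $\T_i$ acts on weights by $s_i$, commutes with $\D$, and satisfies $\star\,\T_i\,\star=\T_i^{-1}$. Moreover
\begin{equation}\label{eq:Tfil}
\T_i\A_{\ge m}\subset\A_{\ge m},\qquad \T_i^{-1}\A_{\le m}\subset\A_{\le m},\qquad \T_i\A_{<m}\subset\A_{\le m}.
\end{equation}
Finally, $\T_i$ maps $\A[m]\cap\Ker\E_{i,m}$ into $\A[m]$, where it agrees with Lusztig's symmetry. We deduce that
\begin{equation}\label{eq:Tker}
\T_ix\in\A_{\le m}\iff\E_{i,m}x=0\qquad(x\in\A_{\le m}).
\end{equation}
For the implication from left to right, apply $\T_i^{-1}$ to $[\T_ix,f_{i,m+2}]_q=0$.

Let $w=s_{j_r}\cdots s_{j_1}$ be a reduced expression in the parabolic subgroup $W_J$. By \cite[\S40.1]{L},
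\begin{equation}\label{eq:root}
\T_{j_1}^{-1}\cdots\T_{j_{k-1}}^{-1}(f_{j_k,m})\in\A_J[m]\qquad(1\le k\le r).
\end{equation}
Combining \eqref{eq:Tker} and \eqref{eq:root} by induction on $r$, we obtain for $x\in\A_{\le m}$
\begin{equation}\label{eq:Tw}
\E_{j,m}x=0\ \text{ for all }j\in J\quad\Longrightarrow\quad\T_wx\in\A_{\le m}\ \text{ for all }w\in W_J.
\end{equation}

\subsection{Harmonic projections}
A subset $J\subset I$ is \emph{spherical} if $W_J$ is finite. The form is then positive definite on the span of $\{\al_j\}_{j\in J}$. So every $\gamma\in\Q\otimes Q$ decomposes uniquely as
$$\gamma=\gamma^J+\gamma_J,\qquad\gamma_J\in\sum_{j\in J}\Q\al_j,\qquad(\gamma^J,\al_j)=0\quad(j\in J).$$
We write $\gamma\ge0$ if all coefficients of $\gamma$ are non-negative. We have $\gamma_J=\sum_{j\in J}(\gamma,\al_j)\varpi_j^J$, where the dual basis vectors satisfy $\varpi^J_j\ge0$. Hence $\al_i^J-\al_i\ge0$ for $i\notin J$, and $\gamma\ge0$ implies $\gamma^J\ge0$.

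We shall use the following case of Vinberg's trichotomy \cite[Theorem 4.3]{Kac}.

\begin{lemma}\label{lem:vinberg}
Let $K\subset I$ be connected, and let $\gamma\ge0$ be supported on $K$. If the numbers $(\gamma,\al_k)$ for $k\in K$ are non-negative and not all zero, then $K$ is spherical.
\end{lemma}

\section{Semisimple elements}

\subsection{Degree functions}
In this subsection $R$ is any $\kk$-algebra without zero divisors. Let $L_x$ and $R_x$ denote left and right multiplication by $x$.

\begin{definition}
A non-zero $x\in R$ is \emph{semisimple} if for every $z\in R$ there is a finite set $S\subset\Z$ such that
\begin{equation}\label{eq:ss}
\prod_{s\in S}(L_x-q^sR_x)\,z=0 .
\end{equation}
\end{definition}

It suffices to check \eqref{eq:ss} on generators of $R$. Indeed, \eqref{eq:ss} implies that $x^Nz\in Rx^k$ and $zx^N\in x^kR$ for $N\gg k$. This property passes to sums and products, so the powers of $x$ form an Ore set. In $R[x^{-1}]$, condition \eqref{eq:ss} says that $z$ is a sum of eigenvectors of $\Ad x$ with eigenvalues in $q^\Z$. This too passes to sums and products.

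Thus a semisimple $x$ defines a $\Z$-grading of $R[x^{-1}]$, in which $z$ has degree $s$ when $xz=q^szx$. We speak of \emph{$x$-homogeneous} elements, \emph{$x$-components} and \emph{$x$-degrees}. The $x$-degrees of $z$ form the smallest set $S$ satisfying \eqref{eq:ss}. For $z\ne0$ put
$$v_x^+(z)=\max S,\qquad v_x^-(z)=-\min S,\qquad \dd_x(z)=v^+_x(z)+v^-_x(z)\ge0 .$$
Then $\dd_x(z)=0$ if and only if $z\sim x$. Note also that
\begin{equation}\label{eq:drop}
v_x^+\bigl(xz-q^{v_x^+(z)}zx\bigr)<v_x^+(z).
\end{equation}

A \emph{degree function} is a map $v\colon R\setminus\{0\}\to\Z$ that vanishes on $\kk^\times$ and satisfies $v(zz')=v(z)+v(z')$ and $v(z+z')\le\max\{v(z),v(z')\}$; we put $v(0)=-\infty$. The maps $v_x^\pm$ are examples. A degree function extends uniquely to any Ore localization.

Let $f$ be semisimple. The $f$-components $z_r$ of $z$ are linear combinations of the elements $f^kzf^{-k}$. Hence every degree function satisfies
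\begin{equation}\label{eq:max}
v(z)=\max_r v(z_r).
\end{equation}
In particular, \emph{two degree functions that agree on the $f$-homogeneous elements of $R$ are equal}.

\begin{lemma}\label{lem:ext}
Let $x,f\in R$ be semisimple, and let $x_-$ and $x_+$ be the lowest and the highest $f$-component of $x$.
\bnum
\item We have $v_x^+(f)=v_f^-(x)$.
\item For $a\in\Z$, the elements $f^ax_\mp$ are semisimple in $R[f^{-1}]$. If $z\in R$ is $f$-homogeneous of degree $r$, then
$$v^\pm_{f^ax_\mp}(z)=v_x^\pm(z)\pm ar .$$
In particular, $v^\pm_{x_\mp}=v^\pm_x$ on $R$.
\ee
\end{lemma}

\begin{proof}
Let $r_\pm$ be the $f$-degree of $x_\pm$. Let $z\in R$ be $f$-homogeneous, and let $S$ be its set of $x$-degrees. Taking extreme $f$-components in \eqref{eq:ss}, we see that \eqref{eq:ss} also holds with $x_\pm$ in place of $x$.

(i) Take $z=f$. Since $x_\pm f=q^{-r_\pm}fx_\pm$, we get $-r_\pm\in S$. Hence $v_f^-(x)\le v_x^+(f)$ and $v_f^+(x)\le v_x^-(f)$. Exchanging $x$ and $f$ in the second inequality gives (i).

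(ii) The algebra $R[f^{-1}]$ is generated by $f^{-1}$ and the $f$-homogeneous elements of $R$, so $x_\pm$ is semisimple in it. The maps $\Ad f$ and $\Ad x_\pm$ commute, which reduces the assertion to the case $a=0$. By passing to the opposite algebra, we need only show that $v:=v_x^+$ equals $v^+_{x_-}$.

We have $v(x)=0$, and $v(f)=-r_-$ by (i). Now
$$xf-q^{-r_-}fx=\sum_r(1-q^{r-r_-})\,x_rf .$$
By \eqref{eq:drop} and \eqref{eq:max}, $v(x_r)<0$ for $r\ne r_-$. So $v(x-x_-)<0$, and therefore
$$v\bigl(x_-z-q^{v(z)}zx_-\bigr)<v(z)\qquad(z\in R\setminus\{0\}).$$
If $x_-z=q^szx_-$, this forces $s=v(z)$. Every $x_-$-homogeneous element of $R[f^{-1}]$ is a power of $f$ times one that lies in $R$. So $v$ and $v^+_{x_-}$ agree on all such elements, and they are equal.
\end{proof}

\begin{lemma}\label{lem:weyl}
If $x,x'\in R$ are semisimple and $xx'-q^dx'x\in\kk^\times$ with $d>0$, then $v_x^-=v_{x'}^+$.
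\end{lemma}

\begin{proof}
For a suitable $c\in\kk^\times$, the element $x'-cx^{-1}$ has $x$-degree $d$. So the lowest $x$-component of $x'$ is $cx^{-1}$, and Lemma~\ref{lem:ext}\,(ii) gives $v^+_{x'}=v^+_{x^{-1}}=v_x^-$.
\end{proof}

\subsection{Semisimple elements of $\A$}
Each $f_{i,m}$ is semisimple. Indeed, the $q$-Serre relation is \eqref{eq:ss} for $z=f_{j,m}$, and \eqref{eq:boson} gives \eqref{eq:ss} for the other generators. By Lemma~\ref{lem:weyl},
\begin{equation}\label{eq:fshift}
v^-_{f_{i,m}}=v^+_{f_{i,m+1}} .
\end{equation}

Every semisimple $x\in\A$ is weakly homogeneous. To see this, take $p\gg0$. Then $x$ commutes with the element $f_{i,p}f_{i,p+1}$ of weight zero. As $\dd_x$ is additive and non-negative, $\dd_x(f_{i,p})=0$. So all weights of $x$ have the same pairing with $\al_i$.

For semisimple $x$ and weakly homogeneous $z$ we may therefore define
$$h_x^\pm(z)=v_x^\pm(z)+(x,z).$$
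These functions are additive on products, and they satisfy
\begin{equation}\label{eq:h}
h_x^\pm([z,z']_q)\le h^\pm_x(z)+h_x^\pm(z'),\qquad h_x^+(z)+h_x^-(z)=\dd_x(z)+2(x,z).
\end{equation}
They are invariant under $\T_i$, and $\star$ exchanges $h^+$ and $h^-$.

\begin{proposition}\label{prop:strip}
Let $x\in\A_{\le m}$ be semisimple, $a=\ve_{i,m}(x)$ and $\tilde x=\tE_{i,m}x$. Then $\tilde x$ is semisimple, and the following hold.
\bnum
\item $h_x^+(f_{i,p})=0$ for $p>m$, and $h_x^+(f_{i,m})=2d_ia$.
\item $v^-_{\tilde x}(z)=v_x^-(z)-ar$ if $z$ is $f_{i,m+1}$-homogeneous of degree $r$. In particular, $h^-_{\tilde x}(z)=h^-_x(z)$ if $[z,f_{i,m+1}]_q=0$.
\item $v^+_{\tilde x}(z)=v_x^+(z)-ar$ if $z$ is $f_{i,m}$-homogeneous of degree $r$.
\ee
\end{proposition}

\begin{proof}
Put $f=f_{i,m}$ and $g=f_{i,m+1}$. By \eqref{eq:ker}, $x=\sum_{k=0}^af^kx_k$ with $[x_k,g]_q=0$ and $x_a\in\kk^\times\tilde x$. So $x_k$ is $g$-homogeneous of degree $(g,x)+2d_ik$. The highest $g$-component of $f$ is $g^{-1}$. Hence the highest $g$-component of $x$ is $g^{-a}x_a$, and
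$$v_g^+(x)=(g,x)+2d_ia .$$
Lemma~\ref{lem:ext}\,(ii) now shows that $\tilde x$ is semisimple, and it gives (ii).

Since $v_f^-=v_g^+$, the lowest $f$-degree of $f^kx_k$ decreases strictly with $k$. So the lowest $f$-components satisfy $x_-\in\kk^\times f^a\tilde x_-$. Applying Lemma~\ref{lem:ext}\,(ii) to $x$ and to $\tilde x$ gives (iii).

Finally, $v_x^+(f_{i,p})=v^-_{f_{i,p}}(x)=v^+_{f_{i,p+1}}(x)$ by Lemma~\ref{lem:ext}\,(i) and \eqref{eq:fshift}. For $p>m$ this equals $(f_{i,p+1},x)=-(f_{i,p},x)$. For $p=m$ it was computed above. This proves (i).
\end{proof}

\begin{theorem}\label{thm:shift}
Let $x,x'\in\A$ be semisimple.
\bnum
\item We have $v_x^-=v^+_{\D x}$.
\item If $v_x^-=v_{x'}^-$, or if $v_x^+=v_{x'}^+$, then $x'\in\kk^\times x$.
\item The element $x$ is homogeneous.
\ee
\end{theorem}

\begin{proof}
(i) We use induction on the length; the case of a scalar is trivial. Choose $m$ and $i$ with $x\in\A_{\le m}$ and $a=\ve_{i,m}(x)>0$. Let $z$ be $f_{i,m+1}$-homogeneous of degree $r$. Apply Proposition~\ref{prop:strip}\,(ii) to $x$ and Proposition~\ref{prop:strip}\,(iii) to $\D x$. With the induction hypothesis we get
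$$v_x^-(z)=v^-_{\tilde x}(z)+ar=v^+_{\D\tilde x}(z)+ar=v^+_{\D x}(z).$$
So the two degree functions are equal.

(ii) By (i) we have $v_x^+=v_x^-\circ\D$, so the two hypotheses are equivalent. Under them, an element is $x$-homogeneous of degree $s$ exactly when it is $x'$-homogeneous of degree $s$. Hence $c=x'x^{-1}$ is central in $\A[x^{-1}]$. Testing on $f_{i,p}$ with $p\gg0$ shows that $x$ and $x'$ have the same weight modulo the radical. So $\E x'=c\,\E x$ for every product $\E$ of operators $\E_{i,m}$.

Choose $\E$ with $\E x\in\kk^\times$. Then $c$ lies in $\A$, has weight zero modulo the radical, and is central. By Lemma~\ref{lem:trunc}\,(i), $c\in\kk$.

(iii) Let $\zeta\in H$. Proposition~\ref{prop:strip}\,(ii) and induction on the length give $v^-_{\zeta x}=v^-_x$. By (ii), $x$ is an eigenvector of $H$, and so it is homogeneous.
\end{proof}

\begin{lemma}\label{lem:u}
Let $u\in\A[m]$ be semisimple.
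\bnum
\item We have $(u,f_{i,m})\le d_i\bigl(\ve_{i,m}(u)+\ve^\star_{i,m}(u)\bigr)$, with equality if $u\sim f_{i,m}$.
\item If $[u,\D u]_q=0$, then $u\in\kk$.
\item Let $t\in\A_{\le m}$ be homogeneous with $t\sim u$, and put $t'=\pi_{m-1}(t)$. Then $(u,t)\ge(u,t')$. If equality holds, then $[t',u]_q=0$.
\ee
\end{lemma}

\begin{proof}
(i) follows from \eqref{eq:h}, Proposition~\ref{prop:strip}\,(i) and its mirror image.

The same proposition gives $h_u^+(f_{i,m+1})=0$, and $h_u^-(f_{i,p})=0$ for $p<m$. So the operators $\E_{i,m}$ do not increase $h_u^+$, and the operators $\E^\star_{i,p}$ with $p\le m$ do not increase $h_u^-$. Any homogeneous element of $\A[m]$ is taken to a non-zero scalar by a product of the former. Any homogeneous element of $\A_{\le m}$ is taken to a non-zero scalar by a product of the latter. Hence
$$h_u^+\ge0\ \text{ on }\A[m],\qquad h_u^-\ge0\ \text{ on }\A_{\le m}.$$
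Expanding in monomials shows that $h^-_u\le0$ on $\A_{<m}$, so $h^-_u$ vanishes there.

(ii) By hypothesis $\D u$ has $u$-degree $(u,u)$. Theorem~\ref{thm:shift}\,(i) gives $v_u^-(\D u)=v^+_{\D u}(\D u)=0$, so $(u,u)=0$. If $u\notin\kk$, choose $i$ with $\E_{i,m}u\neq0$. Since $v_u^+(f_{i,m+1})=-(u,f_{i,m+1})$, formula \eqref{eq:drop} gives $0\le h_u^+(\E_{i,m}u)<(u,u)$. This is a contradiction.

(iii) By \eqref{eq:h} and the above,
$$2(u,t)=h_u^+(t)+h_u^-(t)\ge h_u^+(t')=h_u^+(t')+h_u^-(t')=\dd_u(t')+2(u,t').$$
If $(u,t)=(u,t')$, then $t'$ is $u$-homogeneous of degree $-v_u^-(t')=(u,t')$. This means $[t',u]_q=0$.
\end{proof}

\subsection{Feet}\label{sec:feet}

\begin{definition}
Let $y\in\A_{\ge0}$ be semisimple. A \emph{foot} of $y$ is a semisimple element $u\in\A[0]$ such that $h_u^-=h_y^-$ on the homogeneous elements of $\A_{\le0}$.
\end{definition}

\begin{proposition}\label{prop:foot}
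Let $y\in\A_{\ge0}$ be semisimple.
\bnum
\item The truncation $\pi_0(y)$ is a foot of $y$.
\item Every foot $u$ satisfies $\ve^\star_{i,0}(u)=\ve^\star_{i,0}(y)$. All feet have the same weight, denoted by $-\beta(y)$. We have $\beta(y)=0$ if and only if $y\in\A_{\ge1}$.
\item If $u$ is a foot of $y$, then $\T_i\tE_{i,0}u$ is a foot of $\T_iy$.
\ee
\end{proposition}

\begin{proof}
(i) follows from Proposition~\ref{prop:strip}\,(ii).

(ii) The mirror image of Proposition~\ref{prop:strip}\,(i) gives $2d_i\ve^\star_{i,0}(y)=h_y^-(f_{i,0})$. This proves the first assertion, and the last one follows from \eqref{eq:ker}.

It remains to show that semisimple $u,u'\in\A[0]$ with $h_u^-=h^-_{u'}$ on $\A[0]$ have the same weight. They have the same numbers $\ve^\star_{i,0}$. If these all vanish, both are scalars. Otherwise choose $i$ with $a=\ve^\star_{i,0}(u)>0$. Let $z\in\A[0]$ be homogeneous and $f_{i,0}$-homogeneous of degree $r$. The mirror image of Proposition~\ref{prop:strip}\,(iii) gives
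$$h^-_{\tE^\star_{i,0}u}(z)=h_u^-(z)+ar-a(f_{i,0},z),$$
and likewise for $u'$. By \eqref{eq:max}, the elements $\tE^\star_{i,0}u$ and $\tE^\star_{i,0}u'$ have the same function $h^-$ on $\A[0]$. We conclude by induction on the length.

(iii) Put $\tilde u=\tE_{i,0}u$, so that $\T_i\tilde u\in\A[0]$. For homogeneous $z\in\A_{\le0}$, the element $z'=\T_i^{-1}z$ lies in $\A_{\le0}$, and $[z',f_{i,1}]_q=0$ by \eqref{eq:Tker}. So Proposition~\ref{prop:strip}\,(ii) gives
$$h^-_{\T_i\tilde u}(z)=h^-_{\tilde u}(z')=h_u^-(z')=h_y^-(z')=h^-_{\T_iy}(z).\qedhere$$
\end{proof}

For $w\in W$ put $\gamma_w(y)=w^{-1}\beta(\T_wy)$.

\begin{corollary}\label{cor:gamma}
Let $y\in\A_{\ge0}$ be semisimple, $J\subset I$ and $w\in W_J$.
\bnum
\item We have $\gamma_w(y)-\gamma_{s_jw}(y)\in\Z_{\ge0}\,w^{-1}\al_j$ for all $j\in I$.
\item There is a semisimple $u^w\in\A[0]$ of weight $-\gamma_w(y)$ that is obtained from $\pi_0(y)$ by iterated $q$-brackets with homogeneous elements of $\A_J[1]$. In particular $\gamma_w(y)\in Q^+$.
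\item If $\ve^\star_{k,0}(y)=0$ and $ws_k<w$, then $(\gamma_w(y),\al_k)\le0$.
\ee
\end{corollary}

\begin{proof}
(i) By Proposition~\ref{prop:foot}\,(iii), $\beta(\T_jy)=s_j(\beta(y)-a\al_j)$ with $a\ge0$. Applied to $\T_wy$, this proves the assertion when $s_jw>w$. The assertion is unchanged if $w$ is replaced by $s_jw$.

(ii) Apply Proposition~\ref{prop:foot}\,(iii) along a reduced expression $w=s_{j_r}\cdots s_{j_1}$, starting from $\pi_0(y)$. We get a foot $u'$ of $\T_wy$; put $u^w=\T_w^{-1}u'$. This element is obtained from $\pi_0(y)$ by $q$-brackets with the elements \eqref{eq:root} for $m=1$, so it lies in $\A_{\ge0}$. It also lies in $\A_{\le0}$ by \eqref{eq:Tfil}.

(iii) Choose the reduced expression with $j_1=k$. Then $\T_ku^w=\T_{ws_k}^{-1}u'\in\A_{\le0}$, so $\ve_{k,0}(u^w)=0$. The subalgebra $\Ker\E^\star_{k,0}$ contains $\pi_0(y)$ and $\A[1]$, so $\ve^\star_{k,0}(u^w)=0$. Now apply Lemma~\ref{lem:u}\,(i).
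\end{proof}

\section{Frames and heights}

\subsection{Frames}
Let $\A'$ be a second bosonic extension, with index set $I'$.

\begin{definition}
The \emph{frame} of an isomorphism $\psi\colon\A'\to\A$ is the family $Y=(y_k)_{k\in I'}$ with $y_k=\psi(f'_{k,0})$.
\end{definition}

If $Y$ is a frame, so are $\T_bY$, $\D Y$ and $Y^\star$. The last one is the frame of $\star\,\psi\,\star$.

\begin{proposition}\label{prop:frame}
Each $y_k$ is semisimple and homogeneous, and $\psi(f'_{k,m})\in\kk^\times\D^{\,m}y_k$. Moreover $(y_k,y_l)=(\al'_k,\al'_l)$. In particular, $\psi$ preserves homogeneous elements and $q$-brackets, and
\begin{equation}\label{eq:frame}
[y_k,\D y_l]_q\in\kk,\qquad[y_k,\D^{\,m}y_l]_q=0\quad(m\ge2).
\end{equation}
\end{proposition}

\begin{proof}
The elements $y_{k,m}=\psi(f'_{k,m})$ are semisimple. Lemma~\ref{lem:weyl} and Theorem~\ref{thm:shift}\,(i) give
$$v^+_{y_{k,m+1}}=v^-_{y_{k,m}}=v^+_{\D y_{k,m}} .$$
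The first assertions now follow from Theorem~\ref{thm:shift}\,(ii) and (iii). For $N\gg0$, the commutation factor of $y_k$ and $\D^{\,2N}y_l$ is $q^{-(y_k,y_l)}$. By the relations of $\A'$, it is also $q^{-(\al'_k,\al'_l)}$.
\end{proof}

\begin{lemma}\label{lem:term}
Let $Y\subset\A[0,n]$ be a frame with $n\ge1$, and let $J$ be spherical, with $\ell$ positive roots. If $b=\sigma_{j_1}\cdots\sigma_{j_r}$ with all $j_s\in J$, and if $\T_b^{-1}Y\subset\A_{\ge0}$, then $r\le n\ell$.
\end{lemma}

\begin{proof}
For $m\ge n$ and $p\le-2$ we have $[\D^{\,p}y_k,f_{i,m}]_q=0$. The mirror image of Lemma~\ref{lem:trunc}\,(i), applied in $\A'$, gives $\psi^{-1}(f_{i,m})\in\A'_{\ge0}$. Hence
$$\A_{\ge n}\subset\psi(\A'_{\ge0})\subset\T_b\A_{\ge0}.$$
Put $p_s=\T_{j_1}\cdots\T_{j_{s-1}}(f_{j_s,0})\in\A_J[0,\infty]$. By \eqref{eq:Tfil}, $p_s\in\T_b\A_{<0}$. So $[p_s,z]_q=0$ for all $z$ in $\T_b\A_{\ge1}$, which contains $\A_{\ge n+1}$. Thus $p_s\in\A_J[0,n-1]$.

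The monomials $p_r^{a_r}\cdots p_1^{a_1}$ are linearly independent: apply $\T_{j_1}^{-1}$, then use Theorem~\ref{thm:tri} and induction on $r$. On the other hand, the elements of $\A_J[0,n-1]$ of length at most $N$ form a space of dimension $O(N^{n\ell})$. Hence $r\le n\ell$.
\end{proof}

\subsection{Residues}\label{sec:res}
For the rest of this section we fix a frame $Y$ and an integer $n\ge1$. Put
$$\Omega=\{\,b\in\B\mid\T_bY\subset\A[0,n]\,\}.$$
We regard $\Omega$ as a graph, with an edge of color $i$ between $b$ and $\sigma_ib$ whenever both lie in $\Omega$. For $b\in\Omega$ set
$$\beta(b)=\sum_{k\in I'}\beta(\T_by_k),\qquad\gamma_w(b)=\sum_{k\in I'}\gamma_w(\T_by_k).$$
By \eqref{eq:Tfil} and the mirror image of \eqref{eq:Tker},
\begin{equation}\label{eq:down}
\sigma_j^{-1}b\in\Omega\iff\ve^\star_{j,0}(\T_by_k)=0\ \text{ for all }k\in I'.
\end{equation}

\begin{definition}
Let $J$ be spherical. A \emph{residue of type $J$} is a connected component $\R$ of the graph obtained from $\Omega$ by keeping only the edges with colors in $J$. Inclusions of residues are understood to include the types. Two residues are \emph{comparable} if one contains the other.
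\end{definition}

\begin{lemma}\label{lem:min}
Let $\R$ be a residue of type $J$.
\bnum
\item Every sequence of moves $b\mapsto\sigma_j^{-1}b$ $(j\in J)$ inside $\R$ is finite. All maximal such sequences end at the same element $b_\R$. Likewise, all maximal sequences of moves $b\mapsto\sigma_jb$ end at one element $b^\R$.
\item We have $\sigma_wb_\R\in\R$ for all $w\in W_J$.
\ee
\end{lemma}

\begin{proof}
(i) The sequences are finite by Lemma~\ref{lem:term}. Suppose that $\sigma_j^{-1}b$ and $\sigma_k^{-1}b$ both lie in $\R$. By \eqref{eq:down} and the mirror image of \eqref{eq:Tw}, $\sigma_w^{-1}b\in\R$ for all $w\in W_{\{j,k\}}$. So the two moves can be continued to a common element. The diamond lemma gives the uniqueness of $b_\R$. The last assertion follows by applying this to the frame $\D^{\,n}Y^\star$.

(ii) Replacing $Y$, we may assume $b_\R=1$. Let $j\in J$. By \eqref{eq:down} and Proposition~\ref{prop:foot}, there is an $l$ with $\E^\star_{j,0}\pi_0(y_l)\ne0$. Since $n\ge1$, we have $[y_k,\D^{\,n+1}y_l]_q=0$ for all $k$. Lemma~\ref{lem:trunc}\,(iii) gives $\E_{j,n}y_k=0$. Now apply \eqref{eq:Tw} and \eqref{eq:Tfil}.
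\end{proof}

By Corollary~\ref{cor:gamma}\,(i), the vector
$$\delta(\R)=\beta(b)^J\ge0$$
does not depend on $b\in\R$. Fix an injective $\Q$-linear map $\rho\colon\Q\otimes Q\to\mathbb R$ with $\rho(\al_i)>0$ for all $i$. The \emph{height} of $\R$ is $\rho(\delta(\R))$. The vectors $\delta(\R)$ have bounded denominators, so the set of heights is well ordered. Put
$$P(\R)=\{\,i\in I\mid(\delta(\R),\al_i)>0\,\}.$$

\begin{lemma}\label{lem:ht}
Let $\R$ be a residue of type $J$, and put $\delta=\delta(\R)$.
\bnum
\item The set $J\cup P(\R)$ is spherical. For spherical $K\supset J$, the residue of type $K$ containing $\R$ has height
$$\rho(\delta)-\sum_{k\in K}(\delta,\al_k)\,\rho(\varpi_k^K).$$
\item Let $b\in\R$ and $j\in J$, and let $\mu_j$ be the coefficient of $\al_j$ in $\beta(b)_J$. The residue of type $J\setminus\{j\}$ containing $b$ has height $\rho(\delta)+\mu_j\,\rho\bigl(\al_j^{J\setminus\{j\}}\bigr)$.
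\ee
\end{lemma}

\begin{proof}
Let $K$ be a connected component of $J\cup P(\R)$ that meets $P(\R)$. Deleting the coefficients of $\delta$ outside $K$ does not decrease $(\delta,\al_k)$ for $k\in K$. So $K$ is spherical by Lemma~\ref{lem:vinberg}. The other components lie in $J$. The two formulas follow from the definitions.
\end{proof}

\subsection{Local minima}
We say that a frame $Y\subset\A[0,n]$ \emph{splits} if there is a partition $I'=I_0\sqcup I_1$ into unions of connected components, possibly empty, with
$$y_k\in\A[0]\quad(k\in I_0),\qquad y_k\in\A[1,n]\quad(k\in I_1).$$

\begin{theorem}\label{thm:local}
Suppose that no residue comparable with $\R$ has smaller height than $\R$. Then $\T_bY$ splits for some $b\in\R$.
\end{theorem}

\begin{proof}
Put $\delta=\delta(\R)$. By Lemma~\ref{lem:ht}\,(i),
\begin{equation}\label{eq:a}
(\delta,\al_i)\le0\qquad(i\in I).
\end{equation}
Among the residues contained in $\R$ and of the same height, choose one, $\R'$, whose type $J$ is minimal. Then $\delta(\R')=\delta$, since $\rho$ is injective. Replacing $Y$, we may assume $b_{\R'}=1$. By Lemma~\ref{lem:min}\,(ii) and Lemma~\ref{lem:ht}\,(ii), for every $w\in W_J$ we have
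\begin{equation}\label{eq:b}
\beta(\sigma_w)=\delta+\sum_{j\in J}\mu_{j,w}\,\al_j\qquad\text{with all }\mu_{j,w}>0 .
\end{equation}
Put $u_l=\pi_0(y_l)$. By \eqref{eq:down} and Proposition~\ref{prop:foot},
\begin{equation}\label{eq:c}
\text{for each }j\in J\text{ there is an }l\text{ with }\E^\star_{j,0}u_l\ne0 .
\end{equation}

Fix $k$ with $y_k\notin\A[0]$. Put $t_m=\pi_m(y_k)$, and define $\lambda_m\in Q^+$ by
$$\wt t_m-\wt t_{m-1}=(-1)^{m+1}\lambda_m .$$
We prove by descending induction on $m=n,\dots,0$ that
\begin{equation}\label{eq:ind}
[t_m,\D^{\,m+1}u_l]_q=0\qquad\text{for all }l\in I'.
\end{equation}
For $m=n$ this follows from \eqref{eq:frame} and Lemma~\ref{lem:trunc}\,(iii).

Assume \eqref{eq:ind} for some $m\ge1$. By \eqref{eq:c} and Lemma~\ref{lem:trunc}\,(iii), we have $[t_m,z]_q=0$ for all $z\in\A_J[m+1]$. By \eqref{eq:frame} and Lemma~\ref{lem:trunc}\,(ii), we have $t_m\sim\D^{\,m}u_l$ for all $l$. (The bracket in \eqref{eq:frame} is non-zero only for $m=1$ and $l=k$, and then $\D y_k\notin\A_{\le1}$.) Hence $t_m\sim\D^{\,m}u_l^w$ for all $w\in W_J$, where $u_l^w$ is given by Corollary~\ref{cor:gamma}\,(ii). Lemma~\ref{lem:u}\,(iii) yields
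\begin{equation}\label{eq:pos}
(\gamma_w(y_l),\lambda_m)\ge0\qquad(w\in W_J,\ l\in I').
\end{equation}
Summing over $l$ and using \eqref{eq:b}, we get
$$0\le(\delta,\lambda_m)+\sum_{j\in J}\mu_{j,w}\,(\al_j,w\lambda_m).$$
Since $W_J$ is finite, we can choose $w$ with $(\al_j,w\lambda_m)\le0$ for all $j\in J$. By \eqref{eq:a}, every term on the right is then non-positive, so every term vanishes. Thus $\lambda_m$ is orthogonal to $\delta$ and to the $\al_j$ $(j\in J)$. Hence it is orthogonal to $\sum_l\beta(y_l)$. By \eqref{eq:pos} with $w=1$,
\begin{equation}\label{eq:orth}
(\beta(y_l),\lambda_m)=0\qquad\text{for all }l\in I'.
\end{equation}
The equality case of Lemma~\ref{lem:u}\,(iii) now gives \eqref{eq:ind} for $m-1$.

For $m=0$ and $l=k$, formula \eqref{eq:ind} reads $[u_k,\D u_k]_q=0$. By Lemma~\ref{lem:u}\,(ii), $u_k$ is a scalar. So $y_k\in\A_{\ge1}$ and $\wt y_k=\sum_{m\ge1}(-1)^{m+1}\lambda_m$. If $y_l\in\A[0]$, then $\wt y_l=-\beta(y_l)$, and \eqref{eq:orth} gives $(\al'_l,\al'_k)=(y_l,y_k)=0$. Therefore $Y$ splits.
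\end{proof}

\section{Isomorphisms between bosonic extensions}

\subsection{Existence of the factorization}

\begin{lemma}\label{lem:base}
If the frame of $\psi\colon\A'\to\A$ lies in $\A[0]$, then $\psi=\zeta\circ\tau$ for some $\zeta\in H$ and some diagram isomorphism $\tau$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:frame}, $\psi(\A'[m])\subset\A[m]$ for all $m$. Theorem~\ref{thm:tri} forces equality. The $y_k$ are homogeneous and not scalars, so $\psi$ maps the augmentation ideal of $\A'[0]$ onto the augmentation ideal $\mathfrak m$ of $\A[0]$. Hence the $y_k$ give a basis of $\mathfrak m/\mathfrak m^2$.

A homogeneous element of $\mathfrak m\setminus\mathfrak m^2$ is a multiple of some $f_{i,0}$. So $\psi(f'_{k,m})=c_{k,m}f_{\tau(k),m}$ for a bijection $\tau$, which preserves the form by Proposition~\ref{prop:frame}. Finally, \eqref{eq:boson} gives $c_{k,m}c_{k,m+1}=1$.
\end{proof}

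\begin{theorem}\label{thm:exist}
Every isomorphism $\psi\colon\A'\to\A$ has a factorization as in the Main Theorem.
\end{theorem}

\begin{proof}
Consider the isomorphisms obtained from $\psi$ by composing with a braid symmetry on the left and with powers of the shifts $\D_K$ of $\A'$ on the right. By Proposition~\ref{prop:frame}, some of them have their frame in $\A[0,n]$ for some $n\ge0$. Choose one, with frame $Y$, for which $n$ is minimal.

Suppose $n\ge1$. Apply Theorem~\ref{thm:local} to a residue of least height: some $\T_bY$ splits. Composing on the right with the shifts of the components in $I_0$ moves this frame into $\A[1,n]$. Composing further with $\D^{-1}$ moves it into $\A[0,n-1]$. This contradicts the choice of $n$.

So $n=0$, and Lemma~\ref{lem:base} applies. The shifts commute with the braid symmetries and normalize $H$, and diagram isomorphisms permute them. Hence $\psi=\T_b\circ\prod_K\D_K^{\,n_K}\circ\zeta\circ\tau$, where $K$ runs over all components of $I$.

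If $K$ is spherical with longest element $w_0$, then $\T_{w_0}(f_{i,m})=f_{i^*,m+1}$ for $i\in K$, where $\al_{i^*}=-w_0\al_i$ (see \cite[\S3]{KKOP-F}). So $\D_K$ is the product of $\T_{w_0}$ and a diagram automorphism, and it can be absorbed into the other factors.
\end{proof}

\subsection{Shifts in infinite type}

\begin{proposition}\label{prop:imag}
Let $I$ be connected and not spherical. If $\T_b\A[0]\subset\A[a]$, then $a=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:base}, $\T_b$ sends each $f_{i,m}$ to a multiple of $f_{\tau(i),m+a}$. Suppose $a\ne0$. Replacing $b$ by $b^{-1}$ if necessary, we may assume $a>0$.

Put $d=\prod_id_i$, and adjoin an index $\infty$ with $(\al_\infty,\al_\infty)=2d$ and $(\al_\infty,\al_i)=-d$ for all $i\in I$. We work in the bosonic extension of this larger Cartan datum. The element $y=\T_b(f_{\infty,0})$ is semisimple. Since $[f_{i,m},f_{\infty,0}]_q=0$ for $m<0$, we have
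$$[f_{i,m},y]_q=0\qquad(i\in I,\ m\le0).$$
Moreover $y$ is a polynomial in $f_{\infty,0}$ and the $f_{i,m}$ $(i\in I)$. So its expansion in Theorem~\ref{thm:tri} involves no $f_{\infty,p}$ with $p\ne0$. The mirror image of \eqref{eq:ker} now shows that $y\in\A_{\ge0}$.

The foot $u=\pi_0(y)$ has weight $-\al_\infty-\gamma$, where $\gamma\ge0$ is supported on $I$. By Lemma~\ref{lem:trunc}\,(ii), $u\sim f_{i,0}$ for all $i\in I$. Lemma~\ref{lem:u}\,(i) then gives $(\al_\infty+\gamma,\al_i)\ge0$, that is, $(\gamma,\al_i)\ge d$. By Lemma~\ref{lem:vinberg}, $I$ is spherical. This is a contradiction.
\end{proof}

\subsection{Uniqueness of the factorization}
We first show, in the setting of Section~\ref{sec:res}, that there is essentially one way to descend inside a residue.

\begin{lemma}\label{lem:conn}
Let $\R$ be a residue. Form a graph on the residues that are contained in $\R$ and have smaller height, joining two of them when they are comparable. This graph has at most one connected component.
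\end{lemma}

\begin{proof}
Let $J$ be the type of $\R$, and put $\delta=\delta(\R)$. In a given component choose a residue $\R'$ of least height and, subject to this, of maximal type $J'$. Put
$$\delta'=\delta(\R'),\qquad\eta=\delta'-\delta,\qquad b'=b_{\R'}.$$
Then $\eta$ lies in the span of $\{\al_j\}_{j\in J}$. By Lemma~\ref{lem:ht} and the choice of $\R'$,
\begin{equation}\label{eq:eta}
(\eta,\al_j)=0\quad(j\in J'),\qquad(\eta,\al_j)<0\quad(j\in J\setminus J'),
\end{equation}
and $\beta(b)_{J'}\ge0$ for all $b\in\R'$. We shall show that $\R'$ is determined by $\R$.

\smallskip\noindent
(A) \emph{We have $\delta'\in\conv\{\gamma_z(b')\mid z\in W_{J'}\}$.}
Indeed, Lemma~\ref{lem:min}\,(ii) gives $\gamma_z(b')=\delta'+z^{-1}\mu_z$ with $\mu_z=\beta(\sigma_zb')_{J'}\ge0$. If the claim failed, some $\theta$ in the real span of $\{\al_j\}_{j\in J'}$ would satisfy $(z\theta,\mu_z)<0$ for all $z$. This is impossible when $z\theta$ is dominant for $J'$.

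\smallskip\noindent
(B) \emph{We have $b'=\sigma_wb_\R$ for some $w\in W_J$ that is minimal in $W_{J'}w$.}
Suppose that $b'=\sigma_wb$, where $b\in\R$ and $w\in W_J$ is minimal in $W_{J'}w$. This holds for $w=1$ and $b=b'$. By (A),
\begin{equation}\label{eq:hull}
w^{-1}\delta'\in\conv\{\gamma_{zw}(b)\mid z\in W_{J'}\}.
\end{equation}
If $b\ne b_\R$, choose $k\in J$ with $b''=\sigma_k^{-1}b\in\R$. By Deodhar's lemma \cite[Lemma 2.1.2]{GP}, either $ws_k$ is minimal in $W_{J'}ws_k$, or $ws_k=s_jw>w$ for some $j\in J'$.

In the second case $\sigma_j^{-1}b'=\sigma_wb''$. By \eqref{eq:Tfil}, this element lies in $\Omega$, because $b'$ and $b''$ do. This contradicts $b'=b_{\R'}$.

So we are in the first case. Suppose $ws_k<w$. Then $zws_k<zw$ for all $z\in W_{J'}$. By \eqref{eq:down}, \eqref{eq:hull} and Corollary~\ref{cor:gamma}\,(iii),
$$(\eta,w\al_k)=(w^{-1}\delta',\al_k)\le0 .$$
But $w\al_k$ is a negative root that is not supported on $J'$, so $(\eta,w\al_k)>0$ by \eqref{eq:eta}. Hence $ws_k>w$, and we may replace $(w,b)$ by $(ws_k,b'')$. By Lemma~\ref{lem:min}\,(i) this process ends with $b=b_\R$.

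\smallskip\noindent
(C) Let $\Pi$ be the convex hull of the vectors $\gamma_x(b_\R)-\delta$ for $x\in W_J$. It depends only on $\R$, and it lies in the span of $\{\al_j\}_{j\in J}$, where the form is positive definite. By (B) and \eqref{eq:hull}, $\xi=w^{-1}\eta$ lies in $\Pi$.

Let $x\in W_J$, and apply Corollary~\ref{cor:gamma}\,(i) along a reduced expression of $xw^{-1}$. We find that $w\bigl(\gamma_w(b_\R)-\gamma_x(b_\R)\bigr)$ is a non-negative combination of the $\al_j$ $(j\in J)$. By \eqref{eq:eta},
$$\bigl(\xi,\gamma_x(b_\R)-\delta\bigr)\ge\bigl(\xi,\gamma_w(b_\R)-\delta\bigr)=\bigl(\eta,\beta(b')-\delta\bigr)=(\xi,\xi).$$
So $\xi$ is the unique point of $\Pi$ of least norm. It determines its antidominant conjugate $\eta$. Then \eqref{eq:eta} determines $J'$, and $w$ is determined as a minimal coset representative. Hence $\R'$ does not depend on the component.
\end{proof}

\begin{theorem}\label{thm:faith}
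Let $I$ be connected. If $\T_b\A[0]\subset\A[0]$, then $b=1$.
\end{theorem}

\begin{proof}
For $a\le c$, let $\Omega[a,c]$ be the graph of those $b\in\B$ with $\T_b\A[0]\subset\A[a,c]$. The main step is the following claim.
\begin{equation}\label{eq:push}
\parbox{62ex}{If $a<0\le c$, then two elements of $\Omega[a+1,c]$ that are joined by a path in $\Omega[a,c]$ are joined by a path in $\Omega[a+1,c]$.}
\end{equation}
Granting this, let $b\in\Omega[0,0]$. It is joined to $1$ in some $\Omega[a,c]$. By \eqref{eq:push} and its mirror image, it is joined to $1$ in $\Omega[0,0]$. But $\sigma_i^{\pm1}\notin\Omega[0,0]$ for all $i$, so $b=1$.

To prove \eqref{eq:push}, apply Section~\ref{sec:res} to $Y=(f_{i,-a})_{i\in I}$ and $n=c-a$. Then $\Omega=\Omega[a,c]$, and $\Omega':=\Omega[a+1,c]$ consists of the $b\in\Omega$ with $\beta(b)=0$. We shall attach to every residue $\R$ a connected component $\kappa(\R)$ of $\Omega'$, such that
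\begin{itemize}
\item comparable residues have the same value of $\kappa$;
\item for $b\in\Omega'$, the component $\kappa(\{b\})$ contains $b$.
\end{itemize}
This implies \eqref{eq:push}, since the two ends of an edge of color $i$ lie in one residue of type $\{i\}$. We define $\kappa$ by induction on the height.

\smallskip\noindent
\emph{Height zero.} Let $\R$ have type $J$, let $w_0$ be the longest element of $W_J$, and put $b=\sigma_{w_0}b_\R\in\R$. The vector $\beta(b)\ge0$ is supported on $J$, and $w_0^{-1}\beta(b)\ge0$ by Corollary~\ref{cor:gamma}\,(ii). So $\beta(b)=0$, and $\R$ meets $\Omega'$. By \eqref{eq:Tfil}, a move $b\mapsto\sigma_jb$ inside $\Omega$ cannot leave $\Omega'$. Hence every element of $\R\cap\Omega'$ is joined to $b^\R$ inside $\Omega'$. Let $\kappa(\R)$ be the component of $b^\R$. Both conditions hold for residues of height zero.

\smallskip\noindent
\emph{Positive height.} Let $\R$ have type $J$, and put $P=P(\R)$. Let $L(\R)$ be the set of residues comparable with $\R$ and of smaller height.

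This set is not empty. If $I$ is spherical, then $(\delta(\R),\delta(\R))>0$, so $P\neq\emptyset$ and Lemma~\ref{lem:ht}\,(i) applies. If $I$ is not spherical and $L(\R)=\emptyset$, then Theorem~\ref{thm:local} gives a $b\in\R$ for which $\T_bY$ splits. As $I$ is connected and $\beta(b)\ne0$, this means $\T_b\A[0]\subset\A[a]$, contrary to Proposition~\ref{prop:imag}.

Next, $\kappa$ is constant on $L(\R)$. If $P=\emptyset$, all members of $L(\R)$ are contained in $\R$, and we apply Lemma~\ref{lem:conn}. If $P\ne\emptyset$, let $\R_P\in L(\R)$ be the residue of type $J\cup P$ containing $\R$. It contains every member of $L(\R)$ that lies in $\R$. A member of type $K\supset J$ has $K\cap P\ne\emptyset$ by Lemma~\ref{lem:ht}\,(i). So the residue of type $J\cup(K\cap P)$ containing $\R$ belongs to $L(\R)$, and it lies both in that member and in $\R_P$.

Define $\kappa(\R)$ to be this constant value. It remains to compare residues $\R'\subset\R$ of equal height. They have the same $\delta$, and hence the same $P$. If $P\ne\emptyset$, then $\R_P\in L(\R')\cap L(\R)$. If $P=\emptyset$, then $L(\R')\subset L(\R)$. In both cases $\kappa(\R')=\kappa(\R)$.
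\end{proof}

\begin{proof}[Proof of the Main Theorem]
The factorization exists by Theorem~\ref{thm:exist}. Suppose that
$$\T_b\,\D^{\,\mathbf n}\zeta\,\tau=\T_{b'}\,\D^{\,\mathbf n'}\zeta'\tau'.$$
Then $\T_{b'^{-1}b}\,\D^{\,\mathbf n-\mathbf n'}$ preserves $\A[0]$. The algebra $\A$ is the tensor product of the bosonic extensions of the components of $I$, and $\B$ is the product of their braid groups. The automorphism above acts on each factor separately. Proposition~\ref{prop:imag} gives $\mathbf n=\mathbf n'$, and then Theorem~\ref{thm:faith} gives $b=b'$. Hence $\zeta\tau=\zeta'\tau'$, so $\tau=\tau'$ and $\zeta=\zeta'$.
\end{proof}

\section{Applications}

Identify $H$ with $\mathrm{Hom}(Q,\kk^\times)$. The maps $\T_b$, $\D_K$ and $\tau$ permute the weight spaces, so they normalize $H$. The shifts commute with the braid symmetries, and $\Gamma$ permutes the $\T_i$ and the $\D_K$. The Main Theorem therefore gives the following.

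\begin{corollary}
For every symmetrizable Cartan datum with finite index set,
$$\Aut(\A)\simeq H\rtimes\bigl((\B\times\Z^{\mathcal C})\rtimes\Gamma\bigr).$$
Here $\B$ acts on $H$ through $W$, the generator of $\Z^{\mathcal C}$ indexed by $K$ inverts the coordinates in $K$, and $\Gamma$ acts by relabeling. In particular, if $I$ is connected and of affine or indefinite type, then
$$\Aut(\A)/H\simeq(\B\rtimes\Gamma)\times\Z .$$
\end{corollary}

The Main Theorem also settles the isomorphism problem.

\begin{corollary}
Two bosonic extensions with finite index sets are isomorphic as $\kk$-algebras if and only if their matrices $\bigl((\al_i,\al_j)\bigr)$ agree up to a simultaneous permutation of rows and columns.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BT} C.~Brav and H.~Thomas, \emph{Braid groups and Kleinian singularities}, Math. Ann. \textbf{351} (2011), 1005--1017.

\bibitem{FJ} C.~D.~Fish and D.~A.~Jordan, \emph{Connected quantized Weyl algebras and quantum cluster algebras}, arXiv:1611.09721.

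\bibitem{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem{HL} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015), 77--126.

\bibitem{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005), 385--435.

\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem{Kam} J.~Kamnitzer, \emph{Mirkovi\'c--Vilonen cycles and polytopes}, Ann. of Math. \textbf{171} (2010), 245--294.

\bibitem{K} M.~Kashiwara, \emph{On crystal bases of the $q$-analogue of universal enveloping algebras}, Duke Math. J. \textbf{63} (1991), 465--516.

\bibitem{KKOP-M} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020), 1039--1077.

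\bibitem{KKOP-G} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Global bases for bosonic extensions of quantum unipotent coordinate rings}, arXiv:2406.13160.

\bibitem{KKOP-B} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Braid symmetries on bosonic extensions}, arXiv:2408.07312.

\bibitem{KKOP-F} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Faithful action of braid group on bosonic extensions}, arXiv:2512.03425.

\bibitem{L} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$ conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Y} M.~Yakimov, \emph{Rigidity of quantum tori and the Andruskiewitsch--Dumas conjecture}, Selecta Math. \textbf{20} (2014), 421--464.

\end{thebibliography}

\end{document}
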